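\documentclass{article}

\usepackage{fullpage}
\usepackage{amsmath}
\usepackage{amsthm}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}

\title{Four triangles and the nonconvexity of hypergraph degree sequences}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A theorem of Liu says that for $k\geq 3$ and $n\geq k+13$, the degree sequences of $k$-uniform hypergraphs on $n$ vertices are not cut out of any lattice by a convex polytope. We prove it for $n\geq k+12$ using four disjoint triangles and the fact that a triangle has no perfect matching. A variant of the example lowers the bound to $n\geq k+10$. The same argument also gives Liu's theorems on $k$-partite and $\lambda$-balanced hypergraphs.
\end{abstract}

\section{Introduction}

The \emph{degree sequence} of a graph or hypergraph lists, for each vertex, the number of edges through it. By work of Erd\H{o}s and Gallai~\cite{ErdosGallai} and Koren~\cite{Koren}, the degree sequences of simple graphs on $n$ vertices are the integer points of even coordinate sum in a certain convex polytope. Klivans and Reiner~\cite{KlivansReiner} asked if $k$-uniform hypergraphs admit a description of the same kind, and found by computer that they do when $k=3$ and $n\leq 8$.

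Liu~\cite{Liu} showed that they do not when $k\geq 3$ and $n\geq k+13$. His proof passes to a face of the zonotope of degree sequences on 16 vertices. It places a lattice point in that face by writing it as a combination of fifteen triples with coefficients $\frac13$ and $\frac23$, and then excludes the point modulo 3.

In Section 2 we give a simpler proof, valid for $n\geq k+12$. We exhibit two degree sequences whose midpoint is an integer vector but not a degree sequence. No zonotope is needed, and the fifteen-term identity is replaced by the observation that four triangles have all degrees even. We keep two devices from Liu's proof: weighting the vertices, and adding common vertices to all hyperedges to raise $k$. Liu suggested that his constant 13 might be lowered, and we end the section by lowering it to 10.

Liu also treated $k$-partite and $\lambda$-balanced hypergraphs, using a second example and a case analysis based on majorization. In Section 3 we show that our parity argument replaces that case analysis. No proof below relies on a cited result.

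\section{Degree sequences of uniform hypergraphs}

A \emph{$k$-uniform hypergraph} $H$ is a set of $k$-element subsets of a finite vertex set. Writing $e_S$ for the indicator vector of $S$, its degree sequence is $d(H)=\sum_{S\in H}e_S$. If each vertex $i$ has a real weight $w_i$, then the \emph{weight} of $S$ is $w\cdot e_S$, so the hyperedges of $H$ have total weight $w\cdot d(H)$.

\begin{lemma}\label{parity}
Let $K$ be a $3$-uniform hypergraph with weighted vertices, and let $P$ be the set of its triples of positive weight. Suppose that
\begin{enumerate}
\item[(a)] $T\subset K$ is a set of triples of weight $0$ in which every vertex has even degree;
\item[(b)] $A$ is a set of three vertices, each of degree $2$ in $T$, and every triple of weight $0$ in $K$ contains either none or two of them.
\end{enumerate}
Then the midpoint $p=d(P)+\frac12d(T)$ of $d(P)$ and $d(P\cup T)$ is an integer vector, but no $H\subset K$ has $d(H)=p$.
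\end{lemma}

\begin{proof}
Integrality follows from (a). Suppose $d(H)=p$. Since $w\cdot d(T)=0$, the triples of $H$ have the same total weight as those of $P$, which is the largest possible. So $H$ contains all of $P$ and no triple of negative weight. Hence $H\setminus P$ consists of triples of weight 0 and has degree sequence $\frac12d(T)$. These triples cover each of the three vertices of $A$ exactly once, yet by (b) they cover them two at a time, a contradiction.
\end{proof}

Our example consists of one triangle with weights $1,3,7$, together with a constant triangle for the average weight of each of its sides.

\begin{prop}\label{triangles}
If $K$ consists of all triples on $15$ vertices, then the hypotheses of Lemma~\ref{parity} can be met with $|T|=12$.
\end{prop}

\begin{proof}
Arrange twelve of the vertices in four disjoint triangles, weighted as follows.
\[
\begin{array}{l|cccc}
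\text{weights of the vertices} & 2,2,2 & 4,4,4 & 5,5,5 & 1,3,7\\ \hline
\text{weights of the sides} & 4,4,4 & 8,8,8 & 10,10,10 & 4,8,10
\end{array}
\]
Give the other three vertices weights $-4$, $-8$, and $-10$. Each of the twelve sides extends to a triple of weight 0 by adding one of these negative vertices. Let $T$ be the set of these twelve triples. Each triangle vertex has degree 2 in $T$ and each negative vertex has degree 4, so (a) holds.

Let $A$ be the first triangle. A triple of weight 0 through a vertex of $A$ must contain a negative vertex, so its third vertex has weight 2, 6, or 8. No vertex has weight 6 or 8, so the third vertex lies in $A$. This gives (b).
\end{proof}

The theorem now follows by padding this example.

\begin{thm}\label{main}
If $k\geq 3$ and $n\geq k+12$, then no intersection of a lattice with a convex polytope equals the set of degree sequences of $k$-uniform hypergraphs on $n$ vertices.
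\end{thm}

\begin{proof}
Take $P$, $T$, and $p$ from Lemma~\ref{parity} and Proposition~\ref{triangles}. Add a fixed set $C$ of $k-3$ new vertices to every triple of $P$ and of $P\cup T$, and add isolated vertices until there are $n$ in all. The degree sequences of the two resulting $k$-uniform hypergraphs have midpoint
\[
q=(p;\ \underbrace{m,\dots,m}_{k-3};\ 0,\dots,0),\qquad m=|P|+6,
\]
an integer vector with coordinate sum $km$.

Any convex set containing all degree sequences contains $q$. So does any lattice containing them: it contains $0$ and every $e_S$ with $|S|=k$, hence every difference $e_i-e_j$ of unit vectors, hence every integer vector whose sum is divisible by $k$.

But $q$ is not a degree sequence. A hypergraph realizing it would have $m$ hyperedges, each containing $C$ and avoiding the isolated vertices. Deleting $C$ from them would realize $p$.
\end{proof}

Two more vertices can be saved, at some cost in symmetry.

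\begin{prop}\label{thirteen}
Proposition~\ref{triangles} holds with $13$ vertices in place of $15$. Consequently, Theorem~\ref{main} holds for all $n\geq k+10$.
\end{prop}

\begin{proof}
Use the weights $w=(-6,-4,-1,0,0,0,1,2,2,2,3,3,5)$, and let $T$ consist of all triples whose vertices have weights
\[
(-6,1,5),\quad(-6,3,3),\quad(-4,-1,5),\quad(-4,1,3),\quad(-4,2,2),\quad(-1,0,1),\quad\text{or}\quad(0,0,0).
\]
There are $1+1+1+2+3+3+1=12$ of these, and $d(T)=(2,6,4,2,2,2,6,2,2,2,2,2,2)$, so (a) holds. Let $A$ be the set of vertices of weight 2. No vertex has weight 4 and only one has weight $-1$, so two distinct vertices with total weight $-2$ must have weights $-4$ and $2$. This gives (b). The proof of Theorem~\ref{main} now applies unchanged.
\end{proof}

For $k=3$, this and the computation in \cite{KlivansReiner} leave only the cases $9\leq n\leq 12$, which we do not settle.

\section{$k$-partite and $\lambda$-balanced hypergraphs}

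Fix a partition of the vertex set into parts $V_1,\dots,V_\ell$ and positive integers $\lambda_1,\dots,\lambda_\ell$ with sum $k$. Following \cite{Liu}, call a hypergraph \emph{$\lambda$-balanced} if every hyperedge meets each $V_i$ in $\lambda_i$ vertices, and \emph{$k$-partite} if moreover every $\lambda_i$ is 1.

The twelve triples below are the ones by which the two hypergraphs in the proof of \cite[Proposition 3.1]{Liu} differ. We choose different weights, so that Lemma~\ref{parity} applies.

\begin{prop}\label{blocks}
If $K$ consists of all triples on $17$ vertices, divided into parts of sizes $5$, $6$, and $6$, then the hypotheses of Lemma~\ref{parity} can be met with a $3$-partite $T$ of size $12$.
\end{prop}

\begin{proof}
Label the vertices of the first part by $s=0,1,2,3,4$. Label those of the other two parts by the row labels $r$ and the column labels $c$ of the following table, which shows the sum $r+c$ whenever it lies between 0 and 4.
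\[
\begin{array}{r|cccccc}
 &0&1&-8&-7&-20&-18\\ \hline
0&0&1\\
1&1&2\\
10&&&2&3\\
11&&&3&4\\
20&&&&&0&2\\
22&&&&&2&4
\end{array}
\]
Give the vertices the weights $-1100-s$, $100+r$, and $1000+c$, respectively. Three labels contribute less than 100 in absolute value, so a triple has weight 0 exactly when it has one vertex in each part and $r+c=s$. Let $T$ be the set of these triples, one for each entry of the table. Every row and column has two entries, and the value 2 occurs four times while each other value occurs twice. So (a) holds. Let $A$ consist of the three vertices labeled 1. The only triples of $T$ meeting $A$ are $(r,c,s)=(0,1,1)$, $(1,0,1)$, and $(1,1,2)$, which gives (b).
\end{proof}

\begin{thm}\label{partite}
Let $k\geq 3$, and let $K$ be a $k$-uniform hypergraph containing the complete $k$-partite hypergraph with parts of sizes $5,6,6,1,\dots,1$. Then no intersection of a lattice with a convex polytope equals $\{d(H)\mid H\subset K\}$.
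\end{thm}

\begin{proof}
Let $W$ be the union of the first three parts and $C$ the union of the others. Let $K'$ be the set of triples $S\subset W$ with $S\cup C\in K$. It contains the $T$ of Proposition~\ref{blocks}, so Lemma~\ref{parity} applies to $K'$. Pad the resulting $p$ to a vector $q$ as in the proof of Theorem~\ref{main}. By the argument given there, $q$ is the midpoint of the degree sequences of two subhypergraphs of $K$ but is not itself such a degree sequence.

Finally, $\frac12d(T)$ is a nonnegative integer vector with sum 6 on each of the three parts, so it is a sum of six vectors $e_S$, each $S$ having one vertex in each of these parts. Thus $q$ is a sum of vectors $e_S$ with $S\in K$, and it lies in every lattice containing them.
\end{proof}

Taking $K$ to be a complete $k$-partite hypergraph with three parts of sizes at least 5, 6, and 6 and no empty part gives \cite[Theorem 3.2]{Liu}. If each $V_i$ can be split into $\lambda_i$ pieces so that the $k$ pieces have such sizes, then we may also take $K$ to be the complete $\lambda$-balanced hypergraph, which gives \cite[Theorem 3.3]{Liu}.

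\section{Acknowledgments}

The four triangles were found by studying Liu's $3$-partite example, which is also a midpoint. The first half of the proof of Lemma~\ref{parity} is the idea of \cite[Lemma 2.1]{Liu}, in the direct form used by Deza, Levin, Meesum, and Onn~\cite{DLMO}. Bach, Eisenbrand, and Pinchasi~\cite{BEP} use a midpoint in a similar way for nonuniform hypergraphs on 98 vertices. Odd cycles are the classical source of half-integral points in matching theory. We also recall that Joosten and Zantema~\cite{JoostenZantema} found instances of 3-partition on 18 elements with a half-integral solution but no integral one. Doubling the negative vertices in Proposition~\ref{triangles} gives an instance of that kind, which we have not compared with theirs.

\end{document}
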